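# A short proof of the Fyodorov–Bouchaud formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fyodorov–Bouchaud formula for the total mass of Gaussian multiplicative chaos on the circle, in the whole subcritical range. One integration by parts gives a conservation law for the chaos seen from a typical point. Integrating this law reduces the formula to Euler's beta integral. The only result about multiplicative chaos that we use is the convergence theorem that defines it.

## 1. The theorem and earlier proofs

Let $\mathbb T$ be the unit circle and $dx$ its uniform probability measure. Let $X$ be the centred Gaussian field on $\mathbb T$ with covariance $-2\log|x-y|$. Fix $\gamma\in(0,2)$ and put
$$g=\gamma^2/4\in(0,1).$$
For $0<r<1$, the harmonic extension of $\frac\gamma2X$ at radius $\sqrt r$ is the smooth field
$$\phi_r(x)=2\operatorname{Re}\sum_{n\ge1}\sqrt{g r^n/n}\;\xi_n x^n ,$$
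where the $\xi_n$ are independent standard complex Gaussians. Its law is rotation invariant, and
$$\mathbb E[\phi_r(x)\phi_r(y)]=\log k_r(x\bar y),\qquad k_r(x)=|1-rx|^{-2g}.$$
Set
$$M_r(dx)=(1-r)^g e^{\phi_r(x)}\,dx,\qquad Y_r=M_r(\mathbb T),$$
so that $\mathbb EY_r=1$. The standard construction of subcritical chaos says that
$$Y_r\longrightarrow Y\quad\text{in }L^1\text{ as }r\to1, \tag{1}$$
and that the limit does not depend on the choice of cut-off. See [K, B, S], and [CN, §1.3] for the statement with this cut-off. The limit $Y$ is the total mass $Y_\gamma=\frac1{2\pi}\int_0^{2\pi}e^{\frac\gamma2X(e^{i\theta})}d\theta$ of [R].

**Theorem (Fyodorov–Bouchaud formula).** *Let $\gamma\in(0,2)$, and let $\mathcal E$ be an exponential variable of mean $1$. Then $Y$ has the law of $\mathcal E^{-g}/\Gamma(1-g)$. Equivalently,*
$$\mathbb E[Y^p]=\frac{\Gamma(1-p\gamma^2/4)}{\Gamma(1-\gamma^2/4)^p}\qquad\text{for all real }p<4/\gamma^2 .$$

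### Earlier proofs

The formula was conjectured by Fyodorov and Bouchaud [FB]. I know of two earlier routes to it.

* **Conformal field theory.** Remy [R] gave the first proof. It uses boundary Liouville theory and its conformal covariance, a second-order BPZ equation, and the connection formula for hypergeometric functions. It also needs an asymptotic expansion of a chaos moment to a non-integer order, with separate arguments for $\gamma$ below, above and equal to $\sqrt2$.

* **Random matrices.** Chhaibi and Najnudel [CN] deduced the formula by identifying the normalized chaos with the spectral measure of the circular $\beta$-ensemble. Lambert and Najnudel [LN, Corollary 3] simplified that argument, and theirs is the most elementary earlier proof known to me. It uses the theory of orthogonal polynomials on the circle, the Killip–Nenciu matrix model [KN], and the central limit theorem for the circular $\beta$-ensemble [J, JM]. A martingale argument then identifies a non-Gaussian chaos with the Gaussian one.

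### What is new

The proof below uses none of these tools. Beyond (1), it needs only textbook facts, chiefly the Cameron–Martin formula and Prokhorov's theorem. It treats all $\gamma\in(0,2)$ together. The positivity of $Y$ and the finiteness of its negative moments are conclusions of the argument.

The new idea is to integrate the holomorphic weight $(1-zx)^g$ against the *rooted* chaos. At $z=0$ the result is $Y$ biased by its size. At $z=1$ it has the Laplace transform of $Y$ itself. A conservation law connects the two endpoints, so there is no second-order equation to solve and no asymptotic expansion to make.

Several ingredients are borrowed. The rooted measure goes back to Peyrière [KP]. Our weight is the holomorphic half of Remy's weight $|z-x|^{2g}$, and in the language of conformal field theory the conservation law is a first integral of a BPZ equation. Complex weights also appear in [RZ], which takes the theorem as an input. Gaussian integration by parts followed by symmetrization is used as in [KRV, R]. The final step, determining the law from a recursion for the negative moments, is Remy's.

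## 2. The rooted chaos and two identities

For a finite measure $\nu$ on $\mathbb T$, write $\nu(f)=\int f\,d\nu$ and $|\nu|=\nu(\mathbb T)$. Let $\nu^y$ be the image of $\nu$ under the rotation $x\mapsto x\bar y$. Define
$$N_r(dx)=k_r(x)\,M_r(dx).$$
By the Cameron–Martin formula, weighting the probability measure by $(1-r)^ge^{\phi_r(y)}$ shifts $\phi_r(x)$ by $\log k_r(x\bar y)$. Together with rotation invariance, this gives
$$\mathbb E\,\Phi(N_r)=\mathbb E\int \Phi(M_r^y)\,M_r(dy) \tag{2}$$
for every nonnegative or bounded measurable $\Phi$.

In particular, for bounded continuous $f$, (1) and (2) give
$$\mathbb Ef(|N_r|)=\mathbb E[Y_rf(Y_r)]\longrightarrow\mathbb E[Yf(Y)].$$
Since $\mathbb EY=1$, the masses $|N_r|$ converge in law. The sets $\{\nu:|\nu|\le C\}$ are weakly compact. By Prokhorov's theorem, $N_r$ therefore converges in law to a random finite measure $N$ along some sequence $r\to1$. All limits in $r$ below are taken along this sequence. We have
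$$\mathbb Ef(|N|)=\mathbb E[Yf(Y)], \tag{3}$$
so $|N|$ has the size-biased law of $Y$. In particular $|N|>0$ almost surely.

Using principal branches, define
$$Z(z)=\int(1-zx)^g\,N(dx)\quad(0\le z\le1),\qquad A(z)=\int(1-zx)^{g-1}\,N(dx)\quad(0\le z<1).$$
Differentiation gives
$$zZ'=g(Z-A). \tag{4}$$

Since $0<g<1$, all nonconstant Taylor coefficients of $(1-\zeta)^g$ are negative. Hence
$$\operatorname{Re}\,(1-zx)^g\ge(1-z)^g,\qquad |e^{-\lambda Z(z)}|\le e^{-\lambda(1-z)^g|N|}\quad(\lambda>0). \tag{5}$$
Thus $e^{-\lambda Z}$ times any polynomial in $Z,A,Z',A'$ is bounded by a deterministic constant, locally uniformly in $z\in[0,1)$ and $\lambda>0$. This justifies the differentiations in $z$ under the expectation below.

**Proposition.** *For every $\lambda>0$,*
$$(1-z)^g\,\mathbb E\big[A(z)e^{-\lambda Z(z)}\big]=\mathbb E\big[Y^2e^{-\lambda Y}\big]\qquad(0\le z<1), \tag{6}$$
*and*
$$\mathbb E\,e^{-\lambda Z(1)}=\mathbb E\,e^{-\lambda Y}. \tag{7}$$

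We first deduce the theorem, and then prove (7) and (6).

## 3. Proof of the theorem

Fix $\lambda>0$ and put
$$L(z)=\mathbb E\exp\big(-\lambda z^{-g}Z(z)\big),\qquad 0<z<1.$$
By (4), $(z^{-g}Z)'=-gz^{-g-1}A$. Applying (6) with $\lambda z^{-g}$ in place of $\lambda$, we get
$$L'(z)=g\lambda\, z^{-g-1}(1-z)^{-g}\,\mathbb E\big[Y^2e^{-\lambda z^{-g}Y}\big].$$
By (5) and bounded convergence, $L(z)\to0$ as $z\to0$, because $|N|>0$. By bounded convergence and (7), $L(z)\to\mathbb Ee^{-\lambda Y}$ as $z\to1$. Therefore
$$\mathbb E\,e^{-\lambda Y}=g\lambda\int_0^1z^{-g-1}(1-z)^{-g}\,\mathbb E\big[Y^2e^{-\lambda z^{-g}Y}\big]\,dz .$$

Let $n\ge1$ be an integer. Multiply by $\lambda^{n-1}/\Gamma(n)$ and integrate over $\lambda>0$. All terms are nonnegative, so Tonelli's theorem gives, in $[0,\infty]$,
$$
\begin{aligned}
\mathbb E[Y^{-n}]&=gn\int_0^1z^{gn-1}(1-z)^{-g}\,dz\;\cdot\;\mathbb E[Y^{1-n};\,Y>0]\\
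&=\frac{\Gamma(1-g)\,\Gamma(1+gn)}{\Gamma(1+g(n-1))}\;\mathbb E[Y^{1-n};\,Y>0].
\end{aligned}
$$
For $n=1$ the right side is finite, so $Y>0$ almost surely. Induction now gives
$$\mathbb E\big[(\Gamma(1-g)Y)^{-n}\big]=\Gamma(1+gn)=\mathbb E\big[(\mathcal E^g)^n\big]\qquad(n\ge0).$$
Since $g<1$, the variable $\mathcal E^g$ has finite exponential moments, so its moments determine its law. Hence $(\Gamma(1-g)Y)^{-1}$ has the law of $\mathcal E^g$. The formula for $\mathbb E[Y^p]$ follows from $\mathbb E[\mathcal E^{-gp}]=\Gamma(1-gp)$, valid for $p<1/g$. $\qquad\blacksquare$

## 4. Proof of the endpoint identity (7)

Fix $r$. For complex $\zeta$ with $|\zeta|<1$, put
$$h(\zeta)=\mathbb E\exp\Big(-\lambda\int(1-\zeta\bar x)^{-g}\,M_r(dx)\Big).$$
Since $\operatorname{Re}\,(1-\zeta\bar x)^{-g}>0$, the exponential has modulus at most $1$, so $h$ is holomorphic. The law of $M_r$ is rotation invariant, so $h(\zeta)$ depends only on $|\zeta|$. Therefore $h$ is constant.

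Now $(1-rx)^gk_r(x)=(1-r\bar x)^{-g}$. The equality $h(r)=h(0)$ thus reads
$$\mathbb E\exp\Big(-\lambda\int(1-rx)^g\,N_r(dx)\Big)=\mathbb E\,e^{-\lambda Y_r}.$$
As $r\to1$, we have $(1-rx)^g\to(1-x)^g$ uniformly on $\mathbb T$ and $N_r\to N$ in law. The integral on the left therefore converges in law to $Z(1)$. Its real part is nonnegative, so we may pass to the limit on both sides. This proves (7). $\qquad\blacksquare$

## 5. Proof of the conservation law (6)

For $x=e^{i\theta}$ write $D=-i\,\partial_\theta$, so that $Dx^n=nx^n$.

**Lemma (integration by parts).** *Let $\lambda>0$. Let $v,w:\mathbb T\to\mathbb C$ be smooth, with $v(1)=0$ and $\operatorname{Re}w>0$. Put*
$$V(x,y)=g\,\frac{y+x}{y-x}\,\big(v(x)-v(y)\big),$$
*extended continuously to the diagonal. Then*
$$\mathbb E\Big[e^{-\lambda N(w)}\Big(N\big(D(vw)\big)+N\big(V(\cdot,1)w\big)-\frac\lambda2\iint V(x,y)w(x)w(y)\,N(dx)N(dy)\Big)\Big]=0. \tag{8}$$

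*Proof. Step 1: an exact identity for fixed $r$.* Let $\kappa_r=D\log k_r$. Using $|1-rx|^2=(1-r)^2+r|1-x|^2$, we find, for $x\ne1$,
$$\kappa_r(x)=\frac{gr(x-\bar x)}{|1-rx|^2}=g\,\frac{1+x}{1-x}\,\big(1-\varepsilon_r(x)\big),\qquad \varepsilon_r(x)=\frac{(1-r)^2}{|1-rx|^2}\in[0,1].$$
Also $\kappa_r(\bar x)=-\kappa_r(x)$, $\kappa_r(1)=0$ and $\varepsilon_r(1)=1$.

The function $D(vw\,k_re^{\phi_r})$ has integral zero over the circle. This says that
$$N_r\big(D(vw)\big)+N_r(vw\,\kappa_r)+N_r(vw\,D\phi_r)=0. \tag{9}$$
We have $\mathbb E[D\phi_r(x)\,\phi_r(y)]=\kappa_r(x\bar y)$, which vanishes when $x=y$. Gaussian integration by parts therefore gives
$$\mathbb E\big[e^{-\lambda N_r(w)}N_r(vw\,D\phi_r)\big]=-\lambda\,\mathbb E\Big[e^{-\lambda N_r(w)}\iint v(x)\,\kappa_r(x\bar y)\,w(x)w(y)\,N_r(dx)N_r(dy)\Big].$$
This step and the use of Fubini's theorem are justified because $|e^{-\lambda N_r(w)}|\le1$ and $\|\phi_r\|_{C^1}\le4\sum_n\sqrt{nr^n}\,|\xi_n|$ has all exponential moments.

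The kernel $\kappa_r(x\bar y)$ is antisymmetric in $x$ and $y$. We may thus replace $v(x)$ by $\frac12(v(x)-v(y))$ in the double integral. Multiply (9) by $e^{-\lambda N_r(w)}$ and take expectations. Since $v(1)=0$, the result is exactly (8), with $N$ replaced by $N_r$ and $V(x,y)$ replaced by
$$\big(v(x)-v(y)\big)\,\kappa_r(x\bar y)=V(x,y)\,\big(1-\varepsilon_r(x\bar y)\big).$$

*Step 2: the limit $r\to1$.* Put $c=\lambda\min\operatorname{Re}w>0$. The expression inside the expectation in (8) is a weakly continuous function of $N$. It is also bounded, because $|e^{-\lambda N(w)}|\le e^{-c|N|}$. So it suffices to show that the terms containing $\varepsilon_r$ tend to zero.

Up to a constant factor, those terms are bounded by
$$
\begin{aligned}
&\mathbb E\Big[e^{-c|N_r|}\Big(N_r(\varepsilon_r)+\iint\varepsilon_r(x\bar y)\,N_r(dx)N_r(dy)\Big)\Big]\\
&\qquad=\mathbb E\Big[e^{-c|N_r|}\Big(N_r(\varepsilon_r)+|N_r|\,N_r(\varepsilon_r)\Big)\Big].
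\end{aligned}
$$
The equality holds because, by (2), the second summand on either side has expectation
$$\mathbb E\Big[Y_re^{-cY_r}\iint\varepsilon_r(x\bar y)\,M_r(dx)M_r(dy)\Big].$$
Since $N_r(\varepsilon_r)\le|N_r|$, the bound is at most a constant times $\mathbb E\min(1,N_r(\varepsilon_r))$. It remains to show that $N_r(\varepsilon_r)\to0$ in probability.

We have $\mathbb E\,e^{\phi_r(x)-\phi_r(1)}=k_r(1)/k_r(x)$, and $\int\varepsilon_r\,dx=\frac{1-r}{1+r}$. Hence
$$\mathbb E\big[e^{-\phi_r(1)}N_r(\varepsilon_r)\big]=(1-r)^gk_r(1)\int\varepsilon_r\,dx\le(1-r)^{1-g}.$$
Let $\delta=(1-g)/2>0$ and write
$$N_r(\varepsilon_r)=\Big[(1-r)^{-\delta}e^{-\phi_r(1)}N_r(\varepsilon_r)\Big]\cdot\Big[(1-r)^{\delta}e^{\phi_r(1)}\Big].$$
The first factor tends to zero in $L^1$. The second tends to zero in probability, because $\phi_r(1)$ is centred with standard deviation $\sqrt{2g|\log(1-r)|}=o(|\log(1-r)|)$. $\qquad\square$

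**Proof of (6).** Fix $z\in(0,1)$ and apply the lemma with
$$w(x)=(1-zx)^g,\qquad v(x)=u(x)-u(1),\qquad\text{where }u(x)=\frac1{1-zx}.$$
Then $N(w)=Z$ and $N(uw)=A$. From $u(x)-u(y)=z(x-y)u(x)u(y)$ and $zx\,u(x)=u(x)-1$ we obtain
$$V(x,y)=-gz(x+y)\,u(x)u(y)=g\big(u(x)+u(y)-2u(x)u(y)\big).$$
The functions $w$ and $uw$ are holomorphic functions of the product $zx$, so $D$ acts on them as $z\partial_z$. Using (4), the three terms in (8) are
$$
\begin{aligned}
N\big(D(vw)\big)&=zA'-g\,u(1)(Z-A),\\
N\big(V(\cdot,1)w\big)&=gA+g\,u(1)(Z-2A),\\
\tfrac12\iint V(x,y)w(x)w(y)\,N(dx)N(dy)&=gA(Z-A)=zAZ'.
\end{aligned}
$$
The first two add up to $zA'+g(1-u(1))A=zA'-\frac{gz}{1-z}A$. After division by $z$, (8) becomes
$$\mathbb E\Big[e^{-\lambda Z}\Big(A'-\lambda AZ'-\frac{g}{1-z}\,A\Big)\Big]=0 .$$
Equivalently,
$$\frac{d}{dz}\Big((1-z)^g\,\mathbb E\big[A(z)e^{-\lambda Z(z)}\big]\Big)=0 .$$
The left side of (6) is continuous on $[0,1)$, so it is constant there. Since $A(0)=Z(0)=|N|$, (3) shows that its value at $z=0$ is
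$$\mathbb E\big[|N|e^{-\lambda|N|}\big]=\mathbb E\big[Y^2e^{-\lambda Y}\big].$$
This proves (6) and completes the proof of the theorem. $\qquad\blacksquare$

## References

[B] N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017), no. 27.

[CN] R. Chhaibi and J. Najnudel, *On the circle, Gaussian multiplicative chaos and Beta ensembles match exactly*, J. Eur. Math. Soc. 28 (2026), 1–77; arXiv:1904.00578.

[FB] Y. V. Fyodorov and J.-P. Bouchaud, *Freezing and extreme-value statistics in a random energy model with logarithmically correlated potential*, J. Phys. A 41 (2008), 372001.

[J] K. Johansson, *On Szegő's asymptotic formula for Toeplitz determinants and generalizations*, Bull. Sci. Math. 112 (1988), 257–304.

[JM] T. Jiang and S. Matsumoto, *Moments of traces of circular beta-ensembles*, Ann. Probab. 43 (2015), 3279–3336.

[K] J.-P. Kahane, *Sur le chaos multiplicatif*, Ann. Sci. Math. Québec 9 (1985), 105–150.

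[KN] R. Killip and I. Nenciu, *Matrix models for circular ensembles*, Int. Math. Res. Not. 2004, no. 50, 2665–2701.

[KP] J.-P. Kahane and J. Peyrière, *Sur certaines martingales de Benoit Mandelbrot*, Adv. Math. 22 (1976), 131–145.

[KRV] A. Kupiainen, R. Rhodes and V. Vargas, *Local conformal structure of Liouville quantum gravity*, Comm. Math. Phys. 371 (2019); arXiv:1512.01802.

[LN] G. Lambert and J. Najnudel, *Subcritical multiplicative chaos and the characteristic polynomial of the CβE*, arXiv:2407.19817.

[R] G. Remy, *The Fyodorov–Bouchaud formula and Liouville conformal field theory*, Duke Math. J. 169 (2020), 177–211; arXiv:1710.06897.

[RZ] G. Remy and T. Zhu, *Integrability of boundary Liouville conformal field theory*, Comm. Math. Phys. 395 (2022); arXiv:2002.05625.

[S] A. Shamov, *On Gaussian multiplicative chaos*, J. Funct. Anal. 270 (2016), 3224–3261.
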